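\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Nic}{\mathfrak B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rad}{rad}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
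\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Tensor categories of tame representation type]{Finite tensor categories with the Chevalley property of tame representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 18M20, 16G60}
\keywords{quasi-Hopf algebra, tensor category, Nichols algebra, tame representation type}

\begin{abstract}
In characteristic zero, we classify the finite tensor categories with the Chevalley property that are of finite or tame representation type. No grading, connectedness or integrality is assumed. The tame ones are of four kinds, three of which are exceptional and are realized by $\mathfrak{sl}_2$ at levels $2$ and $4$ and by $\mathfrak{sl}_3$ at level $3$. In particular, all tame elementary quasi-Hopf algebras are determined, and each is twist equivalent to a graded one.
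\end{abstract}
\maketitle

\section{Introduction}

Finite tensor categories are too numerous to be listed, and their classification proceeds through natural subclasses. A basic one consists of the categories with the \emph{Chevalley property}, in which tensor products of simple objects are semisimple. The integral categories in this class are module categories of quasi-Hopf algebras \cite{EO}. The pointed ones come from \emph{elementary} quasi-Hopf algebras, that is, finite dimensional ones whose simple modules have dimension one. For classification results on these over abelian groups, see \cite{EG,An,HLYY}.

Representation theory offers another way to select a subclass. By Drozd's theorem \cite{Dz}, a finite dimensional algebra is of finite, tame or wild type, and only in the first two cases can one hope to describe all its modules. One would therefore like to know which tensor categories are not wild.

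Tame elementary Hopf algebras were treated by Huang and Liu \cite{HL} and by Liu \cite{Liu}. Huang, Liu and Ye classified the elementary quasi-Hopf algebras of finite type \cite{HLY1}, and then those of tame type that are connected and radically graded \cite{HLY2}. Later work has moved to the Chevalley property. Yu and Liu \cite{YL} showed that a tame coradically graded Hopf algebra with the dual Chevalley property is built from a local algebra in one of four families, and decided which families occur under further assumptions. Yu \cite{Yu} classified the integral categories of finite type and gave structural characterizations of the tame coradically graded coquasi-Hopf algebras. In \cite{HLY2,YL,Yu} the structure theorems for tame type require a grading.

The purpose of this paper is to solve the problem for all finite tensor categories $\C$ with the Chevalley property. Let $\F$ be the fusion category of semisimple objects of $\C$, and suppose $\C\ne\F$. We prove that $\C$ is not wild exactly when it is the category of modules in $\F$ over a Nichols algebra $\Nic(V)$, where $V$ is an object of the center of $\F$ of one of seven explicit types. Three types give finite representation type and four give tame type. The pair $(\F,V)$ is a complete invariant. Thus the grading is a consequence of tameness. Only one of the four tame types occurs for elementary quasi-Hopf algebras. The other three are governed by tubular algebras, and one of them is integral.

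There are three difficulties. First, tameness of an algebra does not in general pass to its associated graded algebra. We reconstruct $\C$ from a local quasi-bialgebra in the center of $\F$ and count parameters only on a truncation of it that is automatically graded. Second, $V$ need not be a sum of invertible objects, even after de-equivariantization. We analyze all objects of Frobenius--Perron dimension at most $2$ directly; for dimension less than $2$ this overlaps with \cite{FK}. Third, deformations of the associator and of the relations must be excluded. For the associator we use the cohomological method of Drinfeld \cite{Dr} and Etingof--Gelaki \cite{EG}, whose version for Yetter--Drinfeld modules is in \cite{AAM}. For the relations we use the rigidity argument of \cite{AKM}.

Several of the algebras we meet are familiar. Quantum symmetric algebras in the fusion categories of $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ yield preprojective algebras and their higher analogues \cite{MOV,Co,EP}, and tubular cases are studied in \cite{GLS,GG}. For Nichols algebras in non-integral braided categories, see \cite{CL,Li} and \cite[\S5.3]{Le}.

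Section 2 collects the known results that we use. Section 3 contains the reconstruction and two tools for computing representation types. Section 4 studies objects of small dimension. The seven types are introduced in Section 5 (Definition \ref{types}). The main result, Theorem \ref{main}, and its specialization to elementary quasi-Hopf algebras are proved in Section 6.

The ground field $k$ is algebraically closed of characteristic zero, and we fix an embedding of its algebraic numbers into $\mathbb C$. We write $d(X)$ for the Frobenius--Perron dimension of $X$, and often write $XY$ for $X\ot Y$. Our reference for tensor categories is \cite{EGNO}.

\section{Preliminaries}

\subsection{Braided fusion categories.}
Let $V$ be an object of a braided fusion category $\B$, and let $\E=\langle V\rangle$ be the fusion subcategory it generates. Put $d=d(V)$ and $c=c_{V,V}$. For $f\in\End(V\ot V)$, let $f_i$ denote $f$ acting on the factors $i,i+1$ of $V^{\ot n}$. We use the following facts from \cite{ENO} and \cite[Chapters 7--9]{EGNO}.

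\begin{itemize}
\item[(B1)] In a ribbon fusion category, a simple object $S$ has nonzero real dimension with $|\dim S|\le d(S)$, and its twist $\theta_S=\theta_{S^*}$ is a root of unity. One has $\theta_{XY}=(\theta_X\ot\theta_Y)c_{Y,X}c_{X,Y}$, so the eigenvalues of $c$ are roots of unity. The partial trace of $c$ is $\theta_V$.
\item[(B2)] If $d(X)\in\Z$, the same holds for all summands of $X$. Hence, if $d^2\in\Z$, then $\E$ is weakly integral and has a canonical ribbon structure with $\dim X=d(X)$. We always use this structure. The trace of an endomorphism is then the sum of its eigenvalues, weighted by Frobenius--Perron dimensions, so tensor functors preserve it.
\item[(B3)] In general there is a ribbon fusion category $\widetilde\E$, the sphericalization, with a braided tensor functor to $\E$ that preserves simple objects. Each simple object of $\E$ has two lifts, which differ by a fixed invertible object of order $2$.
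\item[(B4)] Suppose that $d^2\in\Z$ and that $X\in\E$ centralizes $V$ and has $\theta_X=\id$. Then $\langle X\rangle$ is Tannakian. De-equivariantization gives a braided tensor functor from $\E$ to a braided fusion category that sends $X$ to a multiple of $\one$.
\end{itemize}

For $g$ invertible and $S$ simple, the double braiding is a scalar $\mu(g,S)=\theta_{gS}/\theta_g\theta_S$. It is multiplicative in both arguments. In particular $\mu(g,S)=1$ if $S\subset S'S'^*$ with $S'$ simple.

\subsection{Nichols algebras and quasi-bialgebras.}
The tensor algebra $T(V)$ is a graded Hopf algebra in which $V$ is primitive. The Nichols algebra $\Nic(V)$ is its quotient by the kernels of the quantum symmetrizers. Every connected graded Hopf algebra generated by its degree one part $V$ maps onto $\Nic(V)$. Moreover $\Nic(V)^*\cong\Nic(V^*)$, and exact braided tensor functors preserve Nichols algebras.

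Let $Q=\bigoplus_{i=0}^{\ell}Q_i$ be a finite connected graded Hopf algebra in $\B$ with $Q_\ell\ne0$. By the theory of integrals \cite{Ta}, $Q_\ell$ is invertible and the products $Q_i\ot Q_{\ell-i}\to Q_\ell$ are perfect pairings. So the Hilbert series $P_Q(t)=\sum d(Q_i)t^i$ is palindromic. For $S$ simple, the projective module $Q\ot S$ is injective, with simple socle $Q_\ell\ot S$.

An \emph{element} of an algebra $A$ in $\B$ is a morphism $\one\to A$ in $\B$. A \emph{quasi-bialgebra} in $\B$ is an algebra $A$ with algebra morphisms $\Delta:A\to A\ot A$, $\varepsilon:A\to\one$ and an invertible element $\phi$ of $A^{\ot3}$ that satisfy Drinfeld's axioms \cite{Dr}.

Let $\B=Z(\F)$ be the center of a fusion category $\F$. The half-braiding $A\ot X\to X\ot A$ makes the tensor product of $n$ left $A$-modules in $\F$ an $A^{\ot n}$-module. Thus $\Delta$ and $\phi$ make the category ${}_A\F$ of these modules monoidal. Twisting by an invertible counital element of $A\ot A$ gives an equivalent monoidal category. If $\Nic(V)$ is finite, then
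\[
\C(\F,V):={}_{\Nic(V)}\F
\]
is a finite tensor category with the Chevalley property, and its semisimple part is $\F$.

\subsection{Representation types.}
The type of a finite abelian category is that of its basic algebra. Tame type excludes finite type. We need the following results.

\begin{itemize}
\item[(R1)] Let $G,G'$ be exact functors in opposite directions between the module categories of two finite dimensional algebras, both preserving projectives. If the identity functors are summands of $G'G$ and $GG'$, then the algebras have the same type \cite{Pe}.
\item[(R2)] Let $\Lambda$ be a basic algebra that is not wild. Then no finite full subcategory of a Galois covering of $\Lambda$ is wild \cite{DS}. The variety of $\Lambda$-modules with dimension vector $(n_i)$ has dimension at most $\sum n_i^2$ \cite{dlP}.
\item[(R3)] Special biserial algebras are not wild \cite{WW}. An algebra with radical square zero is of finite type if and only if its separated quiver is a union of Dynkin diagrams \cite[X.2]{ARS}.
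\item[(R4)] Let $\Lambda$ be a basic, nonnegatively graded, self-injective algebra whose indecomposable projectives all have socle in degree $\ell\ge1$. The $\Z$-covering defined by the grading is the repetitive category $\widehat\Gamma$ of its full subcategory $\Gamma$ on $\ell$ consecutive degrees \cite{Ch}.
\item[(R5)] Let $\Gamma$ arise from a connected tame hereditary algebra by one-point extensions with pairwise non-isomorphic simple regular modules. Add to the rank of each tube the number of these modules in it. If the resulting numbers greater than $1$ are $(2,2,2,2)$ or $(2,3,6)$, then $\Gamma$ is tubular \cite{Ri}. If $\Gamma$ is tubular and an infinite cyclic group $G$ acts on $\widehat\Gamma$, freely on objects and with finitely many orbits, then $\widehat\Gamma/G$ is tame \cite{Sk}.
\item[(R6)] The mesh category $k(\Z A_m)$ covers the preprojective algebra of type $A_m$, and its paths of length $m$ vanish. For $m=5$ it is the repetitive category of a tubular algebra, and for $m=4$ it is locally representation-finite \cite{GLS}. In the latter case its finite quotients by free actions of $\Z$ are of finite type \cite{Ga}.
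\end{itemize}

\section{Reconstruction and representation type}

In this section $\C$ is a finite tensor category with the Chevalley property, $\F$ is its semisimple part, and $\B=Z(\F)$.

A functor $G:\C^n\to\F$, linear and exact in each variable, is called \emph{balanced} if it is equipped with coherent natural isomorphisms
\begin{gather*}
X\ot G(M_1,\dots)\cong G(XM_1,\dots),\qquad G(\dots,M_nX)\cong G(\dots,M_n)\ot X,\\
G(\dots,M_iX,M_{i+1},\dots)\cong G(\dots,M_i,XM_{i+1},\dots)\qquad(X\in\F).
\end{gather*}
For $n=1$ this is an $\F$-bimodule functor. Balanced functors $\F^n\to\F$ are defined in the same way.

\begin{lemma}\label{lift}
Restriction of balanced functors from $\C^n$ to $\F^n$ is full and essentially surjective, and it reflects isomorphisms.
\end{lemma}

\begin{proof}
First forget the balancing, and write $\C=\Rep\Lambda$. A functor $\C^n\to\F$ exact in each variable is a family of projective right $\Lambda^{\ot n}$-modules, indexed by the simple objects of $\F$. Restriction is reduction modulo the radical, so it has the three properties.

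The two sides of the displayed isomorphisms make these functors a bimodule category over $\mathcal A=\F^{\boxtimes(n+1)}$, and restriction is a bimodule functor. The balanced functors form the center of this bimodule category. Equivalently, they are the modules over the canonical algebra $\Sigma$ of $\mathcal A\boxtimes\mathcal A^{\rm rev}$. In characteristic zero $\Sigma$ is separable \cite{ENO,DSS}. A separability idempotent gives each $\Sigma$-module $G$ a module section $s_G$ of its action $a_G:\Sigma\triangleright G\to G$, compatibly with restriction.

Let $f_0$ be a module morphism between the restrictions of $G$ and $G'$, and let $f$ be any lift. Then $a_{G'}(\Sigma\triangleright f)s_G$ is a module morphism lifting $f_0$. This proves fullness. Every module is a summand of a free module, free modules lift, and idempotents lift along surjections of finite dimensional algebras. This proves essential surjectivity. The third property is inherited.
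\end{proof}

\begin{proposition}\label{recon}
There is a quasi-bialgebra $A$ in $\B$, with $J=\ker\varepsilon$ nilpotent, such that $\C\simeq{}_A\F$ as tensor categories, compatibly with the inclusions of $\F$. The augmented algebra $A$ is unique up to isomorphism.
\end{proposition}

\begin{proof}
By Lemma \ref{lift}, the identity of $\F$ extends to an exact bimodule functor $F:\C\to\F$, unique up to isomorphism. It is faithful because it kills no simple object. Its left adjoint $L$ is a bimodule functor. Bimodule endofunctors of $\F$ are given by objects of $\B$, so the monad $FL$ is $A\ot-$ for an algebra $A$ in $\B$. Beck's theorem identifies $\C$ with the bimodule category ${}_A\F$, and $F$ with the forgetful functor.

Since $F|_\F$ is the identity bimodule functor, $A$ acts on semisimple modules through an algebra morphism $\varepsilon:A\to\one$ in $\B$. Its kernel kills all simple modules, so it is nilpotent. The uniqueness of $F$ gives that of $(A,\varepsilon)$.

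Put $F_n(M_1,\dots,M_n)=F(M_1)\ot\cdots\ot F(M_n)$.

\smallskip\noindent
\emph{Claim: For $U\in\B$, the action of $A^{\ot n}$ identifies $\Hom_\B(U,A^{\ot n})$ with the space of morphisms of balanced functors $U\ot F_n\to F_n$.}

\smallskip
Given such a morphism $\alpha$, evaluate it at $(A,\dots,A)$ and compose with the units. This gives $f:U\to A^{\ot n}$. The half-braiding $A\ot X\to X\ot A$ is an isomorphism of $A$-modules. So naturality and balancing allow an object $X\in\F$ to be moved across each argument $A$ of $\alpha$. Moving $X$ from the far left to the far right shows that $f$ is a morphism in $\B$. Moving $X_1,\dots,X_n$ to the far right shows that $f$ determines the composite of $\alpha_{AX_1,\dots,AX_n}$ with the units. By naturality along the action maps $A\ot F(M_i)\to M_i$, it determines $\alpha$. Conversely, the action of any $f\in\Hom_\B(U,A^{\ot n})$ is balanced and gives back $f$. The claim follows.

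\smallskip
By Lemma \ref{lift}, the identity on $\F^2$ lifts to a balanced isomorphism
\[
\xi_{M,N}:F(M)\ot F(N)\to F(M\ot N).
\]
After composing with $\xi_{M,\one}^{-1}\ot\xi_{\one,N}^{-1}$, we may assume that $\xi_{M,\one}$ and $\xi_{\one,N}$ are identities. Transport along $\xi$ the action of $A$ on $F(M\ot N)$ and the associativity constraint of $\C$. By the claim they are given by an algebra morphism $\Delta:A\to A\ot A$ and an invertible element $\phi$ of $A^{\ot3}$. Drinfeld's axioms express the $A$-linearity of the constraint, the pentagon identity and the normalization of $\xi$. They hold by the injectivity in the claim.
\end{proof}

The normalization also shows that $\phi-1$ lies in $J^{\ot3}$. Since $\Delta(J)\subset J\ot A+A\ot J$,
\begin{equation}\label{RV}
R=\gr A=\bigoplus_n J^n/J^{n+1}
\end{equation}
is a connected graded bialgebra, hence a Hopf algebra. It is generated by $V=J/J^2$.

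The next result is a variant of the invariance under equivariantization proved in \cite[\S3]{HLY2}.

\begin{proposition}\label{inv}
Let $Q$ be an algebra in a fusion category $\E$. The category ${}_Q\M$ has the same type for all nonzero finite semisimple $\E$-module categories $\M$.
\end{proposition}

\begin{proof}
It suffices to compare indecomposable module categories $\M$ and $\M'$. Choose a nonzero module functor $G:\M\to\M'$, with right adjoint $G'$. The module endofunctors of $\M$ form a fusion category, and so do those of $\M'$ \cite{ENO}. Hence the nonzero morphisms $\id\to G'G$ and $GG'\to\id$ split. The induced functors on $Q$-modules are exact and preserve free modules. Now apply (R1).
\end{proof}

\begin{proposition}\label{tits}
Assume that $\C$ is not wild. Let $r\ge2$ be such that $T(V)\to R$ is bijective in degrees less than $r$, and let $E$ be its kernel in degree $r$. Suppose that $V$ is graded by the standard basis vectors of $\Z^s$ and that $E$ is homogeneous. Then
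\begin{equation}\label{ineq}
\sum_a\lambda_a^2-\sum_{a,b}d(V_b)\lambda_a\lambda_{a+b}+\sum_{a,b}d(E_b)\lambda_a\lambda_{a+b}\ge0
\end{equation}
for every finitely supported $\lambda:\Z^s\to\mathbb R_{\ge0}$ that vanishes outside the total degrees $0,\dots,r$.
\end{proposition}

\begin{proof}
A section $V\to J$ in $\B$ induces an epimorphism $T(V)/(E+T(V)_{>r})\to A/J^{r+1}$. It is an isomorphism by comparison of lengths. Thus $A/J^{r+1}$ is $\Z^s$-graded, and its modules in $\F$ form a category that is not wild. By (R2), the same is true of its graded modules with support in a fixed finite set.

Choose objects $M_a\in\F$ for $a$ in the support of $\lambda$, and put $M_a=0$ otherwise. The graded module structures on $\bigoplus M_a$ form a nonempty closed subset of $\bigoplus\Hom(V_bM_a,M_{a+b})$. It is the zero set of a map to $\bigoplus\Hom(E_bM_a,M_{a+b})$. Krull's theorem and (R2) give
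\[
\sum\dim\Hom(V_bM_a,M_{a+b})-\sum\dim\Hom(E_bM_a,M_{a+b})\le\sum\dim\End(M_a).
\]
By homogeneity and continuity, this persists when the $M_a$ are nonnegative real combinations of simple objects. Take $M_a=\lambda_a\rho$, where $\rho=\sum_Sd(S)S$ is the regular element of $\F$. Since $X\rho=d(X)\rho$, we obtain \eqref{ineq}.
\end{proof}

\section{Objects of small dimension}

Here $V$ is an object of a braided fusion category with $1<d\le2$. Consider the bipartite graph with vertices $(S,0)$ and $(S',1)$, for $S,S'$ simple in $\E$, and with $\dim\Hom(S',VS)$ edges between them. The Frobenius--Perron dimensions form a positive eigenvector with eigenvalue $d$. So if $d<2$, every component is a Dynkin diagram, and $d=2\cos(\pi/n)$ with $n\ge4$ its Coxeter number. Let $\mathsf D$ be the component of $(\one,0)$.

\begin{proposition}\label{small}
One of the following holds.
\begin{itemize}
\item[(a)] $d<2$, and $VV=g\oplus Y$ with $g$ invertible and $Y\not\cong g$ simple.
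\item[(b)] $d=2$, and there is a braided tensor functor $\Phi$ from $\E$ to a pointed braided fusion category, so that $\Phi(V)=L_1\oplus L_2$ with $L_i$ invertible. If $V$ is simple, then $\theta_{L_1}=\theta_{L_2}=\theta_V$. If not, one can take $\Phi=\id$.
\item[(c)] $d=2$, and $VV=Y_1\oplus Y_2$ with $Y_1\not\cong Y_2$ simple and $d(Y_i)=2$.
\end{itemize}
In cases (a) and (c), $V$ is simple and $VV^*=\one\oplus X$ with $X$ simple.
\end{proposition}

\begin{proof}
If $V$ is not simple, it is a sum of two invertible objects and (b) holds. Let $V$ be simple.

\smallskip\noindent
\emph{Claim 1: If $d^2\in\Z$ and some simple summand $X\not\cong\one$ of $VV^*$ centralizes $V$ and has $\theta_X=1$, then (b) holds.}

\smallskip
Let $\Phi$ be the functor in (B4). Then $\Phi(V)\Phi(V)^*$ contains $\one$ at least twice, so $\Phi(V)$ is not simple. Hence $d=2$ and $\Phi(V)=L_1\oplus L_2$. The trace of $c$ gives $2\theta_V=\theta_{L_1}+\theta_{L_2}$. These three twists are roots of unity, so they are equal.

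\smallskip\noindent
\emph{Claim 2: If $VV^*$ has length at least $3$, then (b) holds.}

\smallskip
Suppose first that $d<2$. Then $(V,1)$ is the branch vertex of $\mathsf D$, and it has weight $d$. The weights increase strictly along each arm toward this vertex. An arm with two or more further vertices would have an end of weight $w$ with $dw<d$. This is impossible because $w\ge1$. So $VV^*$ is a sum of three invertible objects. If $d=2$, then by (B2) either $VV^*$ is a sum of four invertible objects, or $VV^*=\one\oplus g\oplus X$ with $g$ invertible and $X$ simple of dimension $2$. In all cases $d^2\in\Z$.

The invertible summands of $VV^*$ form the group $H=\{g\mid gV\cong V\}$. As $\mu$ is trivial on $H\times H$, the twist is a homomorphism $H\to\{\pm1\}$. Its kernel is nontrivial if $|H|\ge3$. In the remaining case $gX\cong X$, so $\theta_g=\mu(g,X)^{-1}=1$. An element $g$ of the kernel satisfies $\mu(g,V)=\theta_g^{-1}=1$, and Claim 1 applies.

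\smallskip
It remains to treat $VV^*=\one\oplus X$ with $X$ simple. Then $\dim\End(VV)=2$, so $VV=Y_1\oplus Y_2$ with $Y_1\not\cong Y_2$ simple. Say $d(Y_1)\le d(Y_2)$. If $Y_1$ is not invertible, then $Y_1V^*$ properly contains $V$. Hence
\[
\dim\Hom(Y_1^*Y_1,\one\oplus X)=\dim\End(Y_1V^*)\ge2,
\]
and $Y_1^*Y_1\supset\one\oplus X$. This gives $d\le d(Y_1)\le d^2/2\le d$, so (c) holds.

If $Y_1$ is invertible and $d<2$, then (a) holds. Finally, let $Y_1$ be invertible and $d=2$. The eigenvalues $a,b$ of $c$ on $Y_1,Y_2$ satisfy $a+3b=2\theta_V$, which forces $a=-b$. So the double braidings of $V$ with $V$ and with $V^*$ are mutually inverse scalars. It follows that $X$ centralizes $V$ and $\theta_X=\theta_\one=1$. Claim 1 applies again.
\end{proof}

From now on put $K=\ker(1+c)$. It is the primitive part of $T(V)$ in degree $2$.

\begin{lemma}\label{hecke}
In cases (a) and (c), the two eigenvalues of $c$ are distinct. Thus $K$ is zero or simple. Moreover $K\not\cong V$ and $K\not\cong V^*$.
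\end{lemma}

\begin{proof}
By (B3) we may assume that $\E$ is ribbon. Indeed, the two lifts of $V$ have the same tensor square, so an isomorphism $K\cong V$ or $K\cong V^*$ persists for one of them. Put $\delta=\dim V$.

If $c$ is a scalar $a$, then $a\delta^2=\theta_V\delta$. So $|\delta|=1$ and $\dim X=\delta^2-1=0$, which contradicts (B1).

Suppose that $K\cong V$ or $K\cong V^*$. Then $\theta_V=\theta_K=\theta_V^2$, so $\theta_V=1$. Let $q\ne-1$ be the other eigenvalue of $c$. Taking the trace gives $\delta=-\delta+q(\delta^2-\delta)$, that is, $q(\delta-1)=2$. So $q$ is real, whence $q=1$ and $\delta=3>d$, a contradiction.
\end{proof}

Suppose that $d=\sqrt2$. Then $X=\psi$ is invertible, $\psi V\cong V$, and $VV=g_1\oplus g_2$ with $g_2=\psi g_1$. Hence $V^{\ot3}=V'\oplus V'$, where $V'=g_1V$ is simple. Let $a,b$ be the eigenvalues of $c$ on $g_1,g_2$. Write
\[
c=\alpha+\beta u,\qquad \alpha=\tfrac12(a+b),\qquad\beta=\tfrac12(a-b),
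\]
where $u=1$ on $g_1$ and $u=-1$ on $g_2$.

\begin{lemma}\label{ising}
Let $d=\sqrt2$. Then $a^2+b^2=0$, $\theta_V^2=ab$ and $u_1u_2=-u_2u_1$. The primitive part of $T(V)$ in degree $3$ is nonzero if and only if $ab=-1$. In that case $2\beta^2=1$, and this part is the simple object $\ker(1+\beta(u_1+u_2))$.
\end{lemma}

\begin{proof}
The trace of $c$ gives $a+b=\sqrt2\,\theta_V$. Absolute values yield $a^2+b^2=0$, and squaring yields $\theta_V^2=ab$. The partial trace of $u$ is zero. Hence $u_1$, $u_2$ and $u_1u_2$ are traceless in $\End(V^{\ot3})\cong M_2(k)$, so $u_1$ and $u_2$ anticommute. Since $\alpha^2+\beta^2=0$, we obtain
\[
ab=-2\beta^2,\qquad c^{-1}=(\alpha-\beta u)/ab,\qquad w:=c_1c_2c_1=c_2c_1c_2=-2\beta^3(u_1+u_2).
\]
A morphism $v:V'\to V^{\ot3}$ has primitive image if and only if
\begin{equation}\label{prim}
(1+c_1+c_1c_2)v=0=(1+c_2+c_2c_1)v.
\end{equation}
Multiplying the second equation by $c_1$ and comparing with the first gives $wv=v$. So \eqref{prim} is equivalent to
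\[
wv=v,\qquad(1+c_1+c_2^{-1})v=0=(1+c_2+c_1^{-1})v.
\]
The difference of the last two operators is $(1+1/ab)\beta(u_1-u_2)$, and $(u_1-u_2)^2=2$. Thus $v\ne0$ forces $ab=-1$. If $ab=-1$, both operators equal $1-w$, and $w=-\beta(u_1+u_2)$ is a traceless involution.
\end{proof}

\begin{lemma}\label{su3}
In case (c) there is an invertible object $h$ of order $3$ such that $V,hV,h^2V$ are pairwise non-isomorphic and
\[
hX=X,\qquad VX=V\oplus hV\oplus h^2V,\qquad Y_iV^*=V\oplus h^iV\quad(i=1,2).
\]
\end{lemma}

\begin{proof}
The proof of Proposition \ref{small} gives $Y_i^*Y_i=\one\oplus X$. So $Y_iV^*=V\oplus W_i$ with $W_i$ simple of dimension $2$, and $VX=V\oplus W_1\oplus W_2$. The multiplicity of $W_i$ in $VX$ equals that of $X$ in $W_iV^*$, which is at most $1$ by dimension. Thus $V,W_1,W_2$ are distinct, and $W_iV^*=X\oplus h_i$ with $h_i$ invertible. It follows that $W_i=h_iV$ and $h_iX=X$. Expanding $V^*VX$ gives $XX=\one\oplus h_1\oplus h_2\oplus2X$. Since $X\cong X^*$, the invertible summands here form a group. Take $h=h_1$.
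\end{proof}

\section{Construction of tensor categories}

\subsection{The seven types.}
Put $\varphi=(1+\sqrt5)/2$, and recall that $K=\ker(1+c)$.

\begin{definition}\label{types}
An object $V$ of a braided fusion category is \emph{admissible} if it satisfies the conditions in one row of the following table. In (F1), $N$ is the order of $c$. In (T1), $N$ is the order of $c^2$. The last column is proved in Proposition \ref{nichols}.
\begin{center}
\renewcommand{\arraystretch}{1.3}\small
\begin{tabular}{c|c|p{5.2cm}|l}
Type&$d$&Condition&Hilbert series of $\Nic(V)$\\\hline
(F1)&$1$&$c\ne\id$&$1+t+\dots+t^{N-1}$\\
(F2)&$1<d<2$&$d(K)=d^2-1$&$1+dt+t^2$\\
(F3)&$\varphi$&$d(K)=1$&$1+\varphi t+\varphi t^2+t^3$\\\hline
(T1)&$2$&$\theta_V=-\id$ and $K\ne0$&$1+2t+\dots+2t^{2N-1}+t^{2N}$\\
(T2)&$\sqrt2$&the two eigenvalues of $c$ have product $-1$&$1+\sqrt2t+2t^2+\sqrt2t^3+t^4$\\
(T3)&$\sqrt3$&$d(K)=1$&$1+\sqrt3t+2t^2+\sqrt3t^3+t^4$\\
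(T4)&$2$&$VV=K\oplus Y$ with $K\not\cong Y$ simple and $d(K)=2$&$1+2t+2t^2+t^3$
\end{tabular}
\end{center}
\end{definition}

Each type is closed under duals. In case (c) of Proposition \ref{small}, the two eigenvalues of $c$ have sum $\theta_V$. This rules out (T1), since one eigenvalue would be zero. Hence \emph{type (T1) is exactly case (b) with $\theta_{L_1}=\theta_{L_2}=-1$}. In type (T4), the eigenvalue $q$ of $c$ on $Y$ satisfies
\begin{equation}\label{sixth}
q-1=\theta_V,
\end{equation}
so $q$ is a primitive sixth root of unity.

\begin{example}\label{exist}
All seven types occur. For (F1) and (T1), use pointed braided categories. For the others, let $U$ be the vector object of the fusion category $\mathcal D$ of $\mathfrak{sl}_2$ at level $m\ge2$, or of $\mathfrak{sl}_3$ at level $3$. In the first case $d(U)=2\cos\frac{\pi}{m+2}$. In the second, $d(U)=2$ and $UU$ is a sum of two distinct simple objects of dimension $2$.

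For a root of unity $\zeta$ of order $n$, braid $\mathrm{Vec}_{\Z_n}$ by $\zeta^{ij}$, and let $L$ be its generator. The braided category $\F=\mathcal D\boxtimes\mathrm{Vec}_{\Z_n}$ embeds in its center, and $V=U\boxtimes L$ has braiding $\zeta c_{U,U}$. Suitable choices of $\zeta$ give (F2) for every $m$, and (T2), (F3), (T3) for $m=2,3,4$ respectively. The category of $\mathfrak{sl}_3$ gives (T4).
\end{example}

\subsection{Relations.}
In types (F2), (F3), (T3) and (T4), put $E=K$. In type (T2), let $E$ be the primitive part of $T(V)$ in degree $3$.

\begin{proposition}\label{nichols}
For admissible $V$, the algebra $\Nic(V)$ is finite and has the Hilbert series in the table. Moreover:
\begin{itemize}
\item[(i)] In types (F1) and (T1), every bialgebra morphism from $T(V)$ to a finite bialgebra in $\E$ factors through $\Nic(V)$.
\item[(ii)] In the other types, $\Nic(V)=T(V)/(E)$ and $\Hom(E,V)=0$.
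\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $L$ be invertible with $c_{L,L}=1$. In characteristic zero the primitive part of $T(L)$ is $L$. So if $L$ is a primitive subobject of a bialgebra, then $T(L)$ embeds in that bialgebra. Therefore it suffices to present $\Nic(V)$ by a sequence of relations, each of which is invertible, has self-braiding $1$, and is primitive modulo the preceding ones. In type (F1), the relation $V^{\ot N}$ does this.

In type (T1) we may apply the faithful exact functor $\Phi$, and so assume $V=L_1\oplus L_2$. The scalar $q=\mu(L_1,L_2)$ has order $N$. Pointed braided categories are classified by quadratic forms. Hence $V$ is the image, under a braided tensor functor, of the $\Z^2$-graded space $kx\oplus ky$ with diagonal braiding
\[
q_{11}=q_{22}=-1,\qquad q_{12}=q,\qquad q_{21}=1.
\]
The Nichols algebra of this space is well known (see \cite{AA}). It is
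\begin{equation}\label{diag}
D/(z^N),\qquad\text{where }D=k\langle x,y\rangle/(x^2,y^2),\quad z=xy-qyx,\quad z^N=(xy)^N+(-q)^N(yx)^N.
\end{equation}
The elements $x^2,y^2$ are primitive. In $D\ot D$, the three terms of
\[
\Delta(z)=z\ot1+(1-q)\,x\ot y+1\ot z
\]
pairwise $q$-commute, and the $N$-th power of the middle one is zero. So $z^N$ is primitive in $D$. The self-braiding in degree $(i,j)$ is $(-1)^{i+j}q^{ij}$, which equals $1$ for all three relations.

(ii) Put $Q=T(V)/(E)$. As $E$ is primitive, $Q$ is a Hopf algebra. It maps onto $\Nic(V)$, bijectively in degrees at most $2$. We first show that $Q$ vanishes in a suitable degree.

\emph{Type (F2): $Q_3=0$.} We may assume that $\E$ is ribbon. Let $e$ be the projection of $VV=g\oplus K$ onto the invertible summand $g$. The image of $e_1$ is simple, so $e_1e_2e_1=\tau e_1$ for a scalar $\tau$. Taking traces gives $\tau=\dim g/(\dim V)^2$. Since $\dim K\ne0$, we have $\tau\ne1$. The quotient map $f:V^{\ot3}\to Q_3$ satisfies $fe_1=fe_2=f$. Hence $f=\tau f$, and $f=0$.

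\emph{Types (F3) and (T3): $Q_4=0$ and $Q_5=0$, respectively.} Graded $Q$-modules in $\E$ are the representations of a bound quiver. Its vertices are the pairs $(S,n)$ with $S$ simple and $n\in\Z$, and there are $\dim\Hom(S',VS)$ arrows from $(S,n)$ to $(S',n+1)$.

The graph $\mathsf D$ has Coxeter number $5$ or $6$. It is not $D_4$, because $VV^*$ has length $2$. So $\mathsf D=A_m$ with $m=4$ or $5$. As $K$ is invertible, the inclusion $K\to VV$ is a nondegenerate copairing and $V\cong KV^*$. Thus the successors of $(S,n)$ are the predecessors of $(KS,n+2)$, and the component of $(\one,0)$ is $\Z A_m$.

The map $KS\to VVS$ gives one relation on each mesh. Every path of the mesh has nonzero coefficient in it, since the component $KS\to VS'$ corresponds under duality to the projection $VS\to S'$. Rescaling the arrows one degree at a time, in both directions, gives the usual mesh relations. So this component is $k(\Z A_m)$, and $Q_m=0$ by (R6).

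\emph{Type (T2): $Q_5=0$.} Put $w_j=-\beta(u_j+u_{j+1})$. By Lemma \ref{ising}, the quotient map $f:V^{\ot5}\to Q_5$ satisfies $fw_j=-f$ for $j=1,2,3$. Since $w_jw_{j+1}+w_{j+1}w_j=1+u_ju_{j+2}$, we get $fu_1u_3=f=fu_2u_4$. But $u_1u_3$ and $u_2u_4$ anticommute, so $f=0$.

\emph{Type (T4): $Q_4=0$.} We have $(c+1)(c-q)=0$, and $[n]=1+q+\dots+q^{n-1}$ is nonzero for $1\le n\le4$. For these $n$, the object $Q_n$ is isomorphic to the image of the idempotent $q$-symmetrizer $p_n$ of the Hecke algebra. The identity $[n+1]p_{n+1}=p_n(1+[n]c_n)p_n$ and \eqref{sixth} give
\[
[n+1]\tr p_{n+1}=(2+[n]\theta_V)\tr p_n=(1+q^n)\tr p_n.
\]
As $q^3=-1$, we find $d(Q_4)=\tr p_4=0$.

Now $Q$ and $\Nic(V)$ are both finite, so both have palindromic Hilbert series. In each type, the series in the table is the only palindromic one that has the known coefficients in degrees at most $2$ and obeys the bound just proved. Hence $Q=\Nic(V)$.

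Finally, $\Hom(K,V)=0$ by Lemma \ref{hecke}. In type (T2) we have $E\cong g_1V$ and $a^4=-1$. By Lemma \ref{ising},
\begin{equation}\label{mono}
\theta_{g_1}=-a^2=-\theta_{g_2},\qquad\mu(g_j,V)^2=\mu(g_j,g_j)=\theta_{g_j}^2=-1.
\end{equation}
So $\mu(g_1,E)=-\mu(g_1,V)$, and $E\not\cong V$.
\end{proof}

\subsection{The third homology.}
For $Q=\Nic(V)$, let $\Tor_n(Q)\in\E$ be the homology of the reduced bar complex of $Q$. Equivalently, it is the top of the $n$-th syzygy of $\one$ in ${}_Q\E$.

\begin{proposition}\label{tor}
If $V$ is admissible, then $\one$ is not a summand of $\Tor_3(Q)$.
\end{proposition}

\begin{proof}
In type (F1), $\Tor_3(Q)=V^{\ot(N+1)}$ has the same self-braiding as $V$, and this is not $1$.

In type (T1) we use \eqref{diag}. The element $z$ is normal in $D$, and the basis of alternating words shows that $z^N$ is regular. Change of rings gives an exact sequence
\[
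\Tor_3(D)\to\Tor_3(D/(z^N))\to\Tor_1(D/(z^N)),
\]
with the last term shifted by the degree $(N,N)$. So the middle term lives in the degrees $(3,0)$, $(0,3)$, $(N+1,N)$ and $(N,N+1)$. In each of these the self-braiding is $-1$.

In the other types, a minimal resolution begins with
\[
0\to\Omega\to Q\ot E\to Q\ot V\to Q\to\one\to0,
\]
and $\Tor_3(Q)$ is the top of $\Omega$. If $E$ has degree $r$, then $P_\Omega=P_Q\cdot(1-dt+d(E)t^r)-1$. Explicitly, $P_\Omega$ is
\begin{align*}
&\text{(F2)}\ \ (d^3-2d)t^3+(d^2-1)t^4,&&\text{(F3)}\ \ t^5,\qquad\text{(T3)}\ \ t^6,\\
&\text{(T2)}\ \ t^4+\sqrt2t^5+2t^6+\sqrt2t^7,&&\text{(T4)}\ \ t^3+2t^4+2t^5.
\end{align*}

In types (F3), (T3), and (F2) with $d=\sqrt2$, the module $\Omega$ is simple. If $\Omega\cong\one$, the resolution is periodic and defines a class in $\Ext^3(\one,\one)$ that is not nilpotent. This is impossible, because the cohomology ring of the tensor category ${}_Q\E$ is graded commutative.

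In types (T4) and (F2) with $d>\sqrt2$, we claim that $\Omega$ is generated by its degree $3$ part $W\subset VK$. The submodule generated by $W\ne0$ contains the simple socle of $Q\ot K$, which is the highest degree part of $\Omega$. This settles (F2). In type (T4) this submodule must then be nonzero in degree $4$. There it is a quotient of the simple object $VW$ of dimension $2$, so it is all of $\Omega_4$. Thus $\Tor_3(Q)=W$ in both types. If $\one\subset W$, then $K\cong V^*$, contrary to Lemma \ref{hecke}.

In type (T2) it suffices to show that $\one\not\subset V^{\ot n}$ for $4\le n\le7$. By \eqref{mono}, $\mu(g_1,V)$ has order $4$, which excludes $n=5,6,7$. The simple summands of $V^{\ot4}$ are $g_1^2$, $g_2^2$ and $g_1g_2$. The first two have double braiding $-1$ with $V$. The third is not $\one$ because $\theta_{g_1}\ne\theta_{g_2}$.
\end{proof}

\section{Tensor categories with the Chevalley property of tame type}

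We first determine the types of the categories just constructed.

\begin{proposition}\label{suff}
Let $\F$ be a fusion category and let $V\in Z(\F)$ be admissible. Then $\C(\F,V)$ is of finite type for (F1)--(F3), and of tame type for (T1)--(T4).
\end{proposition}

\begin{proof}
Put $Q=\Nic(V)$. By Proposition \ref{inv} we may replace $\F$ by any nonzero finite semisimple $\E$-module category.

In type (T1) we take the pointed category that receives $\Phi$. Each vertex of the resulting quiver has one outgoing and one incoming arrow of each of two kinds $x,y$, and $x^2=y^2=0$. So the algebra is special biserial. Its separated quiver is a union of cycles. By (R3) it is tame.

In the other types we take $\E$ itself. Let $\Lambda$ be the basic algebra of ${}_Q\E$. It is graded and self-injective, and it is connected since $V$ generates $\E$. In type (F1) it is a Nakayama algebra, hence of finite type. In type (F2) its non-projective indecomposable modules are modules over $\Lambda/\rad^2\Lambda$. The separated quiver is the bipartite graph of Section 4, so (R3) gives finite type.

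For the remaining types, consider the $\Z$-covering of $\Lambda$, with vertices $(S,n)$ as before. Let $\widetilde\Lambda$ be the component of $(\one,0)$. Then $\Lambda=\widetilde\Lambda/G$, where $G$ is the infinite cyclic group of degree shifts that preserve this component. In types (F3) and (T3) we found $\widetilde\Lambda=k(\Z A_4)$ and $\widetilde\Lambda=k(\Z A_5)$, so (R5) and (R6) apply. In types (T2) and (T4), (R4) gives $\widetilde\Lambda=\widehat\Gamma$, where $\Gamma$ is the full subcategory on the degrees $0,\dots,3$ and $-1,0,1$, respectively. By (R5) it remains to prove that $\Gamma$ is tubular.

\smallskip\noindent
\emph{Claim 1: In type (T2), $\Gamma$ is tubular of type $(2,2,2,2)$.}

\smallskip
The vertices in degrees $0,1,2,3$ are $\{\one,\psi\}$, $\{V\}$, $\{g_1,g_2\}$, $\{V'\}$. The relations are cubic. So the last four vertices span the hereditary algebra of type $\widetilde A_3$ with two paths $V\to g_j\to V'$, whose exceptional tubes have ranks $2,2$. Its projective module at $V$ is $P=V\oplus V^{\ot2}\oplus V^{\ot3}$. The two paths span the eigenlines of $u_2$ in the plane $\Hom(V',V^{\ot3})$. The quotient of $P$ by any other line is simple regular homogeneous, and distinct lines give distinct tubes.

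The algebra $\Gamma$ is the extension by $P/E$ and $(P/E)\ot\psi$. An isomorphism $V\psi\cong V$ induces $P\ot\psi\cong P$. It carries $u_1$ to $u_1$, and it carries $u_2$ to $-u_2$ because $\psi$ interchanges $g_1$ and $g_2$. So the two modules correspond to the lines $\ker(1+\beta(u_1\pm u_2))$. These are distinct and are not eigenlines of $u_2$, since anticommuting involutions have no common eigenvector. The claim follows from (R5).

\smallskip\noindent
\emph{Claim 2: In type (T4), $\Gamma$ is tubular of type $(2,3,6)$.}

\smallskip
Apply Lemma \ref{su3} with $Y_1=K$ and $Y_2=Y$. For $i\in\Z_3$, the vertices are $a_i=h^iV^*$ in degree $-1$, then $h^i$ and $X$ in degree $0$, and $b_i=h^iV$ in degree $1$. The arrows are
\[
a_i\to h^i\to b_i,\qquad a_i\to X,\qquad X\to b_i.
\]
The degrees $0$ and $1$ span a hereditary algebra of type $\widetilde E_6$, whose exceptional tubes have ranks $2,3,3$. The algebra $\Gamma$ is its extension by the modules $M_i=M_0\ot h^i$, where $M_0=VV^*\oplus YV^*$. The action on $M_0$ is $p\ot V^*$, with $p:VV\to Y$ the projection.

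The module $M_0$ is one-dimensional at each vertex of its support
\[
\one\to b_0\leftarrow X\to b_2.
\]
We check that all three arrows act nontrivially. The first corresponds under duality to $p\ne0$. The third is nonzero because $p\ot V^*$ is surjective. If the second were zero, the component $f:VVV^*\to b_0$ of $p\ot V^*$ would be a nonzero multiple of $V\ot\mathrm{ev}$, where $\mathrm{ev}:VV^*\to\one$. Now $f$ vanishes on $KV^*$. The restriction of $V\ot\mathrm{ev}$ to $KV^*$ does not vanish, as it corresponds under duality to the inclusion $K\to VV$. So the second arrow is nonzero too, and every $M_i$ is indecomposable.

Reflecting at the sinks and then at the sources carries the dimension vector of $M_i$ to that of $M_{i+1}$. The three vectors add up to the minimal imaginary root. So $M_0,M_1,M_2$ are the simple regular modules of a tube of rank $3$, and (R5) gives the type $(2,3,3+3)$.
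\end{proof}

For the converse, let $\C$ be a non-semisimple finite tensor category with the Chevalley property. Let $A$, $R$ and $V\ne0$ be as in \eqref{RV}.

\begin{proposition}\label{nec}
If $\C$ is not wild, then $V$ is admissible and $R\cong\Nic(V)$.
\end{proposition}

\begin{proof}
Let $I$ be the kernel of $T(V)\to R$. It is a graded coideal, so its lowest nonzero component is primitive. In particular $I_2\subset K$. Apply \eqref{ineq} with $r=2$ and $s=1$ to $(\lambda_0,\lambda_1,\lambda_2)=(1,1,0)$ and $(1,d,1)$. This gives
\begin{equation}\label{bounds}
d\le2,\qquad d(I_2)\ge d^2-2.
\end{equation}
If $d=1$, then $c\ne\id$ because $\Nic(V)$ is a quotient of the finite algebra $R$. So $V$ has type (F1). Otherwise we go through the cases of Proposition \ref{small}.

\emph{Case (a).} If $I_2\ne0$, then $I_2=K$ by Lemma \ref{hecke}. If $d(K)=d^2-1$, we are in type (F2). Otherwise $d(K)=1$ and $2<d^2\le3$. So $d$ is $\varphi$ or $\sqrt3$, and we are in type (F3) or (T3).

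If $I_2=0$, then $d=\sqrt2$ by \eqref{bounds}. Apply \eqref{ineq} with $r=3$ and $\lambda=(2,3,3,2)$. This gives $26-21\sqrt2+4d(I_3)\ge0$, so $I_3\ne0$. By Lemma \ref{ising}, $V$ has type (T2) and $I_3=E$.

\emph{Case (b).} Here $d(K)$ is the number of valid equalities among
\[
\theta_{L_1}=-1,\qquad\theta_{L_2}=-1,\qquad\mu(L_1,L_2)=1.
\]
By \eqref{bounds} at least two hold. If the first two hold, $V$ has type (T1). Otherwise we may assume that exactly the first and third hold. Then $\theta_{L_1}\ne\theta_{L_2}$, so $V$ is not simple and $V=L_1\oplus L_2$. Moreover $I_2=K$ consists of invertible objects in the bidegrees $(2,0)$ and $(1,1)$. Define $\lambda_{(n-j,j)}$ by the following table, and put $\lambda=0$ elsewhere:
\[
\begin{array}{c|ccccc}
&j=0&1&2&3&4\\\hline
n=0&4&4&0&0&0\\
n=1&2&6&6&3&1\\
n=2&0&0&4&4&2
\end{array}
\]
The left side of \eqref{ineq} is $154-172+16=-2$, a contradiction.

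\emph{Case (c).} By \eqref{bounds} and Lemma \ref{hecke}, $I_2=K$ is one of the $Y_i$. So $V$ has type (T4).

In every case Proposition \ref{nichols} shows that $R$ is a quotient of $\Nic(V)$. Since $R$ also maps onto $\Nic(V)$, the two are isomorphic.
\end{proof}

\begin{proposition}\label{rigid}
If $V$ is admissible and $R\cong\Nic(V)$, then $\C\simeq\C(\F,V)$ as tensor categories.
\end{proposition}

\begin{proof}
Recall that $R^*\cong\Nic(V^*)$ and that $V^*$ is admissible.

\smallskip\noindent
\emph{Claim 1: After a twist, $\phi=1$.}

\smallskip
Filter the tensor powers of $A$ by total $J$-adic degree, and let $R_+$ be the augmentation ideal of $R$. Suppose that $\phi-1$ lies in filtration degree $n\ge1$. By the pentagon identity, its leading term $\bar\phi\in\Hom_\B(\one,R_+^{\ot3})$ is a cocycle of degree $n$ in the cobar complex of $R$. The third cohomology of this complex is $\Hom_\B(\Tor_3(R^*),\one)$, which vanishes by Proposition \ref{tor}. So $\bar\phi$ is the coboundary of an element $\bar f$ of $R_+\ot R_+$ of degree $n$.

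Since $\B$ is semisimple, $\bar f$ lifts to an element $f$ of $J\ot J$ of filtration degree $n$. Twisting by $1\pm f$, with the appropriate sign, moves $\phi-1$ into filtration degree $n+1$. It does not change the Hopf algebra $R$. As $J$ is nilpotent, finitely many steps give $\phi=1$.

\smallskip\noindent
\emph{Claim 2: If $\phi=1$, then $A\cong\Nic(V)$ as bialgebras.}

\smallskip
The dual $A^*$ is a bialgebra in $\E$ with primitive part $(J/J^2)^*=V^*$. It is generated by $V^*$, because its associated graded algebra $R^*$ is. So we have a bialgebra epimorphism $T(V^*)\to A^*$. In types (F1) and (T1) it factors through $\Nic(V^*)$ by Proposition \ref{nichols}(i). In the other types, the defining relations of $\Nic(V^*)$ are primitive, so they map into $V^*$. They therefore map to zero by Proposition \ref{nichols}(ii). The resulting epimorphism $\Nic(V^*)\to A^*$ is an isomorphism by comparison of lengths. Dualizing proves the claim.

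\smallskip
The proposition now follows from Proposition \ref{recon}.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $\C$ be a non-semisimple finite tensor category with the Chevalley property over an algebraically closed field of characteristic zero. Let $\F$ be its fusion subcategory of semisimple objects.
\begin{itemize}
\item[(i)] $\C$ is of finite type if and only if it is tensor equivalent to $\C(\F,V)$ for some $V\in Z(\F)$ of type (F1), (F2) or (F3).
\item[(ii)] $\C$ is of tame type if and only if it is tensor equivalent to $\C(\F,V)$ for some $V\in Z(\F)$ of type (T1), (T2), (T3) or (T4).
\end{itemize}
All seven types occur. Two such categories $\C(\F,V)$ and $\C(\F',V')$ are tensor equivalent if and only if some tensor equivalence $\F\to\F'$ induces an equivalence of centers that carries $V$ to $V'$.
\end{theorem}

\begin{proof}
Parts (i) and (ii) follow from Propositions \ref{suff}, \ref{nec} and \ref{rigid}. Existence is Example \ref{exist}. The last assertion follows from the uniqueness in Proposition \ref{recon}, since $V=J/J^2$.
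\end{proof}

Finite dimensional quasi-Hopf algebras with tensor equivalent module categories are twist equivalent \cite{NS}. So a finite dimensional quasi-Hopf algebra $H$ with the Chevalley property that is not wild is twist equivalent to a radically graded biproduct $\Nic(V)\#(H/\rad H)$.

If $H$ is elementary, then $\F=\mathrm{Vec}_G^\omega$ for a finite group $G$ and a $3$-cocycle $\omega$. An object of $Z(\F)$ is a twisted Yetter--Drinfeld module. This is a $G$-graded space $V$ with an $\omega$-twisted action $\triangleleft$ such that $V_h\triangleleft g=V_{g^{-1}hg}$. The braiding is $c(v\ot v')=v'\ot v\triangleleft g$ for $v'\in V_g$.

\begin{corollary}\label{elem}
An elementary quasi-Hopf algebra is tame if and only if it is twist equivalent to $\Nic(V)\#(k^G,\omega)$, where $G$ is a finite group, $\omega$ is a $3$-cocycle on $G$, and $V$ is a two-dimensional twisted Yetter--Drinfeld module with
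\[
v\triangleleft g=-v\qquad\text{for all }g\in G\text{ and }v\in V_g.
\]
Its dimension is then $4N|G|$, where $N$ is the order of $c^2$.
\end{corollary}

\begin{proof}
Since $d=\dim_kV$ is an integer, only (T1) and (T4) are possible. Let $\dim_kV=2$. The support of $V$ is stable under conjugation and has at most two elements, so its elements commute. Hence $V$ has a basis $x_i\in V_{g_i}$ with $x_i\triangleleft g_j=q_{ij}x_i$. (If $g_1=g_2$, diagonalize the action of this element, a power of which is scalar.) The eigenvalues of $c$ are $q_{11}$, $q_{22}$ and $\pm\sqrt{q_{12}q_{21}}$. Two of them are opposite, so \eqref{sixth} excludes (T4). Finally, $\tr\theta_V=\tr c=q_{11}+q_{22}$, so $V$ has type (T1) exactly when $q_{11}=q_{22}=-1$.
\end{proof}

\begin{remark}
(1) Corollary \ref{elem} removes the hypotheses ``graded'' and ``connected'' from the main theorem of \cite{HLY2}, and its proof does not use that theorem. The list printed in the arXiv version of \cite{HLY2} involves only noncyclic groups. The corollary also supplies connected examples over cyclic groups, such as Nichols' Hopf algebra $\bigwedge k^2\#k\Z_2$.

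(2) Two of the families of local algebras listed in \cite[Theorem 1.2]{YL} are
\[
k\langle x,y\rangle/(xy,\,yx,\,x^n-y^n)\quad\text{and}\quad k\langle x,y\rangle/(x^2,\,y^2,\,(xy)^mx-(yx)^my).
\]
The first with $n$ odd and the second never occur. Indeed, they have odd top degree and are not quadratic, whereas $\Nic(V)$ has even top degree in type (T1) and is quadratic in type (T4). On the other hand, the category of type (T4) in Example \ref{exist} is integral, so it does come from a tame quasi-Hopf algebra.

(3) The theorem does not cover categories without the Chevalley property, such as the tame category $\Rep u_q(\mathfrak{sl}_2)$. The assumption on the characteristic cannot be dropped. In characteristic $2$, the group algebra of the quaternion group of order $8$ is elementary and tame, but it is not isomorphic to its associated graded algebra.
\end{remark}

\end{document}
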